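\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\Em}{\mathcal{E}}

\begin{document}

\title{Asymptotically Exact Microcanonical Effective Partition Function for Coupled Anharmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A microcanonical effective partition function with a positive weight is constructed for $n$ coupled quantum anharmonic oscillators, by Legendre transforming the diagonal density matrix at each configuration before the trace is taken. At energies proportional to $n$ it is proved to give the quantum entropy to within $O(\sqrt n)$, so that the entropy per oscillator is exact in the thermodynamic limit. No expansion in $\hbar$ is made, and the entropy need not be concave. The result holds at any positive microcanonical temperature for convex potentials, and for $k_BT>\hbar\omega_b/\pi$ when the curvature is bounded below by $-\omega_b^2$. A Feynman-Hibbs form of the weight is shown to obey a microcanonical variational principle, with an error of $O(\hbar^4)$ per oscillator, and the Metropolis function is given.
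\end{abstract}

\maketitle

The thermal density matrix of $n$ distinguishable degrees of freedom, with Hamiltonian $\hat H=-\frac{\hbar^2}{2}\nabla^2+U(x)$ in mass-weighted coordinates, has the diagonal
\begin{equation}
\rho(x,\beta)=\langle x|e^{-\beta\hat H}|x\rangle=\sum_j\psi_j(x)^2e^{-\beta E_j},
\label{eq:spectral}
\end{equation}
whose integral over $x$ is the canonical partition function $Q(\beta)$. Summing over the paths that begin and end at $x$ gives\cite{feynman_hibbs,simon}
\begin{equation}
\rho(x,\beta)=\lambda^{-n}\,\Ex\,e^{-\beta\int_0^1dt\,U[x+\hbar\sqrt\beta\,b(t)]}\equiv\lambda^{-n}e^{-\beta W(x,\beta)},
\label{eq:path}
\end{equation}
where $\lambda^2=2\pi\hbar^2\beta$, $\Ex$ is the average over a standard $n$-dimensional Brownian motion $\xi$, and $b(t)=\xi(t)-t\xi(1)$. We set $k_B=1$. We assume that $U\ge0$ is twice continuously differentiable, that it and these derivatives grow at most exponentially, and that $e^{-\beta U}$ is integrable for all $\beta>0$.

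Equation (\ref{eq:path}) defines the exact \emph{effective potential} $W$. Approximate effective potentials are well established in the canonical ensemble, both for the path centroid\cite{feynman_hibbs,feynman_kleinert} and for the end point used here.\cite{doll,bachmann,sadhasivam}

Less is available at fixed energy, where the exact path integrals\cite{freeman,lawson} are oscillatory. Belof and Space\cite{belof} proposed a microcanonical effective partition function for one quartic oscillator, obtained by a steepest-descent Laplace inversion of the Feynman-Hibbs $\widetilde Q(\beta)$. They gave no error estimate, and found poor agreement at high temperature and at weak anharmonicity. That inversion cannot be made exact: the quartic term makes $\ln\widetilde Q$ fall as $-\beta^3$, whereas the Laplace transform of a nonnegative density decays at most exponentially.

Other approaches are limited in different ways. The recent Wigner-Weyl theory of Wu \emph{et al.}\cite{wu} reaches many-particle anharmonic chains, but it is an expansion in $\hbar^2$ that does not converge in general. Coherent-state estimates\cite{coskun} become exact at large quantum numbers. Landscape-function bounds on the level count\cite{landscape} are rigorous, but contain dimension-dependent constants that leave the entropy per particle undetermined. A saddle-point inversion of the exact $Q$\cite{hoare} retains all orders in $\hbar$, but yields only the concave hull of the entropy.\cite{touchette} It therefore misses negative heat capacities, which are a principal reason for working at fixed energy.

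Here we construct a positive weight whose error in the entropy is provably subextensive, at finite $\hbar$ and with no assumption of concavity. In mean-field models, nonconcave entropies are recovered by Legendre transforming at a fixed order parameter.\cite{touchette,campa} We do the same with the entire configuration $x$ held fixed. The resulting upper bound is the usual Chernoff bound, and relations between the heat kernel and the local level count are familiar in fixed dimension.\cite{braverman} What is new, to our knowledge, is the matching lower bound for large $n$, Eqs.~(\ref{eq:main}) and (\ref{eq:sharp}), and its Feynman-Hibbs counterpart, Eq.~(\ref{eq:fhmain}).

As in Ref.~\onlinecite{belof}, the entropy is $\ln\Sigma(E)$, where $\Sigma(E)$ counts the levels $E_j\le E$. We fix a largest inverse temperature $B$, write $z_+=\max(z,0)$, and work first with the count taken at energy resolution $1/B$,
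\begin{equation}
\Sigma_B(E)=\sum_je^{-B(E_j-E)_+}=B\int_0^\infty dz\,e^{-Bz}\,\Sigma(E+z).
\label{eq:soft}
\end{equation}
Each term of the sum is the infimum of $e^{\beta(E-E_j)}$ over $0<\beta\le B$. Taking this infimum once for each configuration, instead of once for each level, defines the \emph{microcanonical effective partition function}
\begin{equation}
\St(E)=\int dx\,w(x,E),\qquad w(x,E)=\min_{0<\beta\le B}\lambda^{-n}e^{\beta[E-W(x,\beta)]}.
\label{eq:def}
\end{equation}
The density $\nu(x)=\sum_j\psi_j(x)^2e^{-B(E_j-E)_+}$ integrates to $\Sigma_B$, and $\nu\le w$ by Eq.~(\ref{eq:spectral}). Hence
\begin{equation}
\Sigma(E)\le\Sigma_B(E)\le\St(E)\le\min_{0<\beta\le B}e^{\beta E}Q(\beta).
\label{eq:chain}
\end{equation}
We reverse the middle inequality in three steps. The ratio $w/\nu$ is bounded by a local heat capacity, the heat capacity is bounded by $\beta W$, and configurations with large $\beta W$ are shown to be unimportant.

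For the first step, let $\langle\cdot\rangle_{x,\beta}$ be the average over levels with probabilities $\psi_j(x)^2e^{-\beta E_j}/\rho$. The mean energy is $\Em=-\partial_\beta\ln\rho$ and the variance is $\sigma^2=-\partial_\beta\Em$. Since $\rho$ diverges as $\beta\to0$, more than one energy contributes and $\sigma>0$. The minimum in Eq.~(\ref{eq:def}) is thus attained at a unique $\beta_*(x)$. There either $\Em=E$, or $\beta_*=B$ and $\Em>E$. For every $\beta\le B$ we have the identity
\begin{equation}
\nu=e^{\beta E}\rho(x,\beta)\left\langle e^{-\beta(E-E_j)_+-(B-\beta)(E_j-E)_+}\right\rangle_{x,\beta},
\label{eq:identity}
\end{equation}
in which the prefactor is at least $w$. The averages of $(\Em-E_j)_+$ and $(E_j-\Em)_+$ are equal, and are at most $\sigma/2$. In both cases, therefore, Jensen's inequality at $\beta=\beta_*$ gives
\begin{equation}
\nu\ge w\,e^{-B\sigma(x,\beta_*)/2}.
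\label{eq:jensen}
\end{equation}
With an overbar denoting the average over $w/\St$, a second use of Jensen's inequality gives
\begin{equation}
0\le\ln\St-\ln\Sigma_B\le\tfrac12B\,\overline{\sigma(x,\beta_*)}.
\label{eq:posteriori}
\end{equation}
This error bound needs no condition on the curvature of $U$, and it can be measured in a simulation.

We also need a bound in terms of the largest local heat capacity, $c(x)=\sup_{\beta\le B}\beta^2\sigma^2$. If $\beta_*\ge B/2$, Eq.~(\ref{eq:jensen}) gives $w\le e^{\sqrt c}\nu$. If $\beta_*<B/2$, put $y(\beta)=E+4/B-\Em$, so that $y(\beta_*)=4/B$ and $y'=\sigma^2$. Suppose that $y<\sqrt2\sigma$ throughout $[\beta_*,B]$. Then $(1/y)'<-1/2$, and $1/y(B)<B/4-(B-\beta_*)/2<0$, which is impossible.

There is thus a first $\beta$ in this interval with $y\ge\sqrt2\sigma$. At that point $\Em\ge E-\sqrt2\sigma$, because either $\beta=\beta_*$ or $y=\sqrt2\sigma$. By Chebyshev's inequality, at least half of the probability lies within $\sqrt2\sigma$ of $\Em$, and so in $[E-\sqrt8\sigma,\,E+4/B]$. Inserting this in Eq.~(\ref{eq:identity}), we have in all cases
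\begin{equation}
w\le2e^{4+\sqrt{8c(x)}}\,\nu.
\label{eq:local}
\end{equation}

The second step uses the one substantive assumption, a lower bound on the Hessian matrix:
\begin{equation}
U''(x)\ge-\omega_b^2\quad\text{for all }x,\qquad\theta\equiv(B\hbar\omega_b/\pi)^2<1.
\label{eq:assume}
\end{equation}
For $U_{AHO}=\frac12kx^2+\frac14gx^4$ with $k,g>0$, and for any number of such oscillators with convex couplings, $\omega_b=0$ and $B$ is arbitrary. For double wells ($k<0$, with a constant added to $U$), $\omega_b^2=|k|$. No upper bound on the curvature and no restriction on the range of the interaction is needed. We set $\hbar=1$ in the derivations and restore it in the results.

The Bou\'e-Dupuis formula,\cite{boue} as extended by Hariya and Watanabe,\cite{hariya} states that for a functional $F\ge0$ with $\Ex F(\xi)<\infty$,
\begin{equation}
-\ln\Ex\,e^{-F(\xi)}=\inf_h\left[\Ex F(\xi+h)+\tfrac12\|h\|^2\right],\qquad\|h\|^2=\Ex\int_0^1dt\,|\dot h|^2.
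\end{equation}
The infimum is over the linear space of random shifts with $h(0)=0$, progressively measurable $\dot h$, and $\|h\|<\infty$. The use of such formulas to obtain convexity properties of heat kernels is due to Borell.\cite{borell} With $s=\sqrt\beta$, $u=sh$ and $u^\circ(t)=u(t)-tu(1)$, Eq.~(\ref{eq:path}) becomes
\begin{equation}
W=\inf_uJ(s,u),\qquad J(s,u)=\frac{\|u\|^2}{2s^4}+\Ex\int_0^1dt\,U(x+sb+u^\circ).
\label{eq:control}
\end{equation}
In the norm $|z|_2^2=\Ex\int_0^1dt\,|z|^2$ we have $|b|_2^2=n/6$. Since $u^\circ$ vanishes at both ends, Wirtinger's inequality gives $|u^\circ|_2\le\|u^\circ\|/\pi\le\|u\|/\pi$.

Let the shifts $u\pm v$ attain the infimum to within $\delta^3$ at $s\pm\delta$, and use $u$ as a trial shift at $s$. By Eq.~(\ref{eq:assume}), $U(x'+z)+U(x'-z)-2U(x')\ge-\omega_b^2|z|^2$ for all $x'$ and $z$. Therefore
\begin{align}
W(s+\delta)+W(s-\delta)-2W(s)\ge{}&\frac{\|u+v\|^2}{2(s+\delta)^4}+\frac{\|u-v\|^2}{2(s-\delta)^4}-\frac{\|u\|^2}{s^4}\nonumber\\
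&-\omega_b^2\,|\delta\,b+v^\circ|_2^2-2\delta^3.
\end{align}
Put $X=\|u\|/s$, $Y=\|v\|/\delta$ and $Z=\pi\sqrt{n/6}$. Because $U\ge0$, the kinetic terms at $s\pm\delta$ are at most $W(s\pm\delta)+\delta^3$, so that $X^2\le2\beta W+o(1)$ as $\delta\to0$. We multiply by $s^4/\delta^2$, expand $(s\pm\delta)^{-4}$, and apply the Cauchy-Schwarz and triangle inequalities. As $W$ is smooth in $s$ by Eq.~(\ref{eq:spectral}), this gives
\begin{equation}
s^4\partial_s^2W+o(1)\ge10X^2+Y^2-[8+o(1)]XY-\theta(Z+Y)^2.
\end{equation}
The coefficient of $Y^2$ is $1-\theta>0$. The minimum of the right side over $Y$ is, up to $o(1)$, $10X^2-\theta Z^2-(4X+\theta Z)^2/(1-\theta)$. Using $(4X+\theta Z)^2\le(1+\theta)(16X^2+\theta Z^2)$ and letting $\delta\to0$,
\begin{equation}
-s^4\partial_s^2W\le\frac{(12+52\theta)\beta W+\pi^2\theta n/3}{1-\theta}.
\label{eq:second}
\end{equation}
Differentiation of Eq.~(\ref{eq:path}) yields
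\begin{equation}
\beta\Em=\frac n2+\beta W+\frac{s^3}{2}\partial_sW,\qquad
\beta^2\sigma^2=\frac n2-\frac{3s^3}{4}\partial_sW-\frac{s^4}{4}\partial_s^2W.
\end{equation}
Since $\Em\ge0$, the first relation gives $-s^3\partial_sW\le n+2\beta W$. Inserting this and Eq.~(\ref{eq:second}) into the second, we find for all $x$ and all $\beta\le B$
\begin{equation}
\beta^2\sigma^2\le\frac{\frac54n+16\beta W}{1-\theta}.
\label{eq:capacity}
\end{equation}
The heat capacity at fixed $x$ is thus at most extensive wherever $\beta W$ is. This remains true at a first-order transition, where the canonical heat capacity is of order $n^2$.

For the third step, let $q(x)=\Ex\exp\{-\int_0^{B/2}dt\,U[x+\xi(t)]\}$. Let $G(x,x')$ be the kernel of $e^{-\beta\hat H/2}$. It is bounded by the free kernel $G_0=(\pi\beta)^{-n/2}e^{-|x-x'|^2/\beta}$, and $\int dx'\,G^2=\rho(x,\beta)$. For $\beta\le B$ we have $q\le\int dx'\,G\le\int dx'\,(GG_0)^{1/2}$, so H\"older's inequality gives
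\begin{equation}
q^4\le\rho(x,\beta)\left(\int dx'\,G_0^{2/3}\right)^3=\left(\tfrac{27}{16}\right)^{n/2}e^{-\beta W}.
\end{equation}
It follows that
\begin{equation}
\beta W(x,\beta)\le n/3-4\ln q(x)\qquad(\beta\le B).
\label{eq:Wq}
\end{equation}
Low-lying states avoid the region where $q$ is small, as an argument of Carmona's type\cite{carmona} shows. Apply the Cauchy-Schwarz inequality to the path integral for $\psi_j=e^{BE_j/2}e^{-B\hat H/2}\psi_j$. Since $U\ge0$, this gives $\psi_j(x)^2\le e^{BE_j}q(x)\,\Ex\,\psi_j[x+\xi(B/2)]^2$. The last factor integrates to one, so
\begin{equation}
\int dx\,\psi_j(x)^2/q(x)\le e^{BE_j}.
\label{eq:tail}
\end{equation}

Now take $E\ge0$ and divide configuration space into three regions. In the first, the levels above $2E$ carry more than half of the probability at $\beta_*$. Then $\Em>E$, so $\beta_*=B$, and Eq.~(\ref{eq:identity}) gives $w\le2\nu$.

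The second region consists of the remaining points with $q\ge e^{-3BE}$. There Eqs.~(\ref{eq:capacity}) and (\ref{eq:Wq}) give $c(x)\le c_0\equiv200(n+BE)/(1-\theta)$, and Eq.~(\ref{eq:local}) applies.

In the third region $q<e^{-3BE}$ and $w\le2\sum_{E_j\le2E}\psi_j^2e^{B(E-E_j)_+}$. By Eq.~(\ref{eq:tail}), the integral of $w$ over it is at most
\begin{equation}
2e^{-3BE}\sum_{E_j\le2E}e^{B\max(E,E_j)}\le2e^{-BE}\,\Sigma(2E)\le2\Sigma_B(E).
\end{equation}
Adding the three contributions gives $\St\le(2e^{4+\sqrt{8c_0}}+2)\Sigma_B$. This proves the main result: \emph{for every $n$, every $E\ge0$ and every potential satisfying Eq.~(\ref{eq:assume})},
\begin{equation}
0\le\ln\St(E)-\ln\Sigma_B(E)\le R,\qquad R=5+40\sqrt{\frac{n+BE}{1-\theta}}.
\label{eq:main}
\end{equation}

To pass to the sharp count $\Sigma$, the temperature must exceed $1/B$. Since $\partial_E\ln w=\beta_*$, the microcanonical inverse temperature of the effective ensemble is $\partial_E\ln\St=\overline{\beta_*}$. Let $\beta_0<B$ and $D=(R+\ln2)/(B-\beta_0)$. Suppose that $D\le E$ and that $\overline{\beta_*}\le\beta_0$ on $[E-D,E]$. Comparing level by level, and then using Eq.~(\ref{eq:main}) at both energies,
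\begin{equation}
\Sigma(E)\ge\Sigma_B(E-D)-e^{-BD}\Sigma_B(E)\ge\left(e^{-R-\beta_0D}-e^{-BD}\right)\St(E)=e^{-BD}\,\St(E).
\end{equation}
Under this temperature condition, then,
\begin{equation}
0\le\ln\St(E)-\ln\Sigma(E)\le\frac{R+\ln2}{1-\beta_0/B}.
\label{eq:sharp}
\end{equation}
The condition may instead be placed on the true spectrum. If $\Sigma(E+z)\le Ke^{\beta_0z}\Sigma(E)$ for all $z\ge0$, Eq.~(\ref{eq:soft}) bounds the same difference by $R+\ln[K/(1-\beta_0/B)]$.

For $E\propto n$ and fixed $B$, $\beta_0$ and $\theta$, the error in Eq.~(\ref{eq:sharp}) is $O(\sqrt n)$. The entropy per degree of freedom is therefore exact as $n\to\infty$, however strong the anharmonicity. Structural information follows as well. The quantum position distribution $\nu_0/\Sigma$, with $\nu_0=\sum_{E_j\le E}\psi_j^2\le w$, is at most $e^{O(\sqrt n)}w/\St$. Any set of configurations that is exponentially improbable in $n$ under $w$ is thus exponentially improbable in the quantum ensemble.

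A simple example shows that the gain over the canonical estimate, the last member of Eq.~(\ref{eq:chain}), can be extensive. Take $U=n\phi(|x|/\sqrt n)$, where $\phi(r)$ is smooth and nondecreasing, equals $r^2/2$ for $r\le1$ and for large $r$, and equals 1 for $2\le r\le20$. The eigenvalues $\phi''$ and $\phi'/r$ of the Hessian are bounded in modulus by some $\omega^2$ independent of $n$, and hence $|\nabla U|^2\le2\omega^2U$. Taylor's formula in Eq.~(\ref{eq:control}) then gives $|W-U|\le C\hbar^2(n+U)$ for $\beta\le B$ and small $\hbar$, with $C$ independent of $n$. By Laplace's method, as $n\to\infty$ and then $\hbar\to0$, $n^{-1}\ln[\hbar^n\St(n\epsilon)]$ tends to a constant plus
\begin{equation}
f(\epsilon)=\sup_r\min_{\beta\le B}\left\{\ln r-\tfrac12\ln\beta+\beta[\epsilon-\phi(r)]-\tfrac12\right\}.
\end{equation}
The choices $r=1/\sqrt2$ and $r=20$ give $f(\frac12)\ge-\ln2$ and $f(\frac32)\ge\ln20$. For large $B$, the choices $\beta=\frac12$ for $r\le2$ and $\beta=B$ for $r>2$ give $f(1)\le\frac12\ln8$. Thus $f(1)$ lies at least $\frac12\ln\frac54>0.11$ below the chord. The logarithm of the canonical estimate is concave in $E$ and is at least $\ln\St$. For small fixed $\hbar$ and large $n$ it therefore exceeds $\ln\Sigma_B$ at $E=n$ by more than $n/10$, while the error of $\ln\St$ is $O(\sqrt n)$.

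We now turn to the Feynman-Hibbs approximation. Any upper bound on $W$ lowers $w$, so by Eq.~(\ref{eq:main}) it gives a lower bound on $\ln\Sigma_B$ to within $R$. This carries the Feynman variational principle over to fixed energy. The simplest choice restricts Eq.~(\ref{eq:control}) to nonrandom shifts with $u(0)=u(1)=0$:
\begin{equation}
W_{FH}(x,\beta)=\min_u\int_0^1dt\left\{\frac{|\dot u|^2}{2\hbar^2\beta^2}+U_{a^2(t)}[x+u(t)]\right\}\ge W(x,\beta).
\label{eq:fh}
\end{equation}
Here $U_{a^2}$ is $U$ smeared by a Gaussian of variance $a^2(t)=\hbar^2\beta t(1-t)$, as in partial averaging.\cite{doll} The functional is strongly convex for $\theta<1$, so it has a unique minimizer $u_0$. Let $\Sigma_{FH}$ denote Eq.~(\ref{eq:def}) with $W_{FH}$ in place of $W$.

To bound its error, suppose also that
\begin{equation}
\operatorname{tr}[(U'')^2]\le n\omega^4+\gamma U
\label{eq:hs}
\end{equation}
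for some constants $\omega$ and $\gamma\ge0$. Independent quartic oscillators satisfy this with $\omega^2=k$ and $\gamma=36g$. Chains with bond potential $U_{AHO}$ satisfy it with constants independent of $n$.

Let $F(t)=\nabla U(x+sb+u_0)$. For an arbitrary random shift $v$, the Euler-Lagrange equation for $u_0$, tested path by path against $v^\circ$, reads $\beta^{-2}\int dt\,\dot u_0\cdot\dot v=-\int dt\,(\Ex F)\cdot v^\circ$. Together with Eq.~(\ref{eq:assume}) this gives
\begin{align}
J(s,u_0+v)-W_{FH}&\ge\frac{1-\theta}{2\beta^2}\|v\|^2+\Ex\int_0^1dt\,(F-\Ex F)\cdot v^\circ\nonumber\\
&\ge-\frac{\beta^2\,|F-\Ex F|_2^2}{2\pi^2(1-\theta)}.
\end{align}
By the Gaussian Poincar\'e inequality, $\Ex|F(t)-\Ex F(t)|^2\le a^2(t)\,\Ex\operatorname{tr}[(U'')^2]$. Equation (\ref{eq:hs}) then gives $|F-\Ex F|_2^2\le\beta(n\omega^4/6+\gamma W_{FH}/4)$. Taking the infimum over $v$,
\begin{equation}
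\beta(W_{FH}-W)\le nA+\eta\,\beta W_{FH},\qquad
A=\frac{(B\hbar\omega)^4}{12\pi^2(1-\theta)},\qquad
\eta=\frac{\gamma\hbar^4B^3}{8\pi^2(1-\theta)}.
\end{equation}
For $\eta<1$ this rearranges to $\beta(W_{FH}-W)\le(nA+\eta\beta W)/(1-\eta)$.

By Eq.~(\ref{eq:tail}) and Markov's inequality, the region $q\ge\frac12e^{-BE}$ carries at least half of $\int dx\,\nu_0=\Sigma$. There Eq.~(\ref{eq:Wq}) gives $\beta W\le4(n+BE)$ for all $\beta\le B$. Integrating over this region with $w\ge\nu_0$, we obtain
\begin{equation}
\ln\Sigma-\ln2-\frac{nA+4\eta(n+BE)}{1-\eta}\le\ln\Sigma_{FH}\le\ln\St\le\ln\Sigma_B+R.
\label{eq:fhmain}
\end{equation}
Under the temperature condition of Eq.~(\ref{eq:sharp}), the Feynman-Hibbs entropy per oscillator is therefore a lower bound on the quantum value as $n\to\infty$, and differs from it by $O(\hbar^4)$.

For $U_{AHO}$ the trial shift $u=-t(1-t)\,d$ can be integrated in closed form. With $\alpha=\hbar^2\beta$, and for any $d$,
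\begin{align}
W_{FH}\le{}&U+\frac{\alpha U''}{12}+\frac{g\alpha^2}{40}-\left(\frac{U'}{6}+\frac{g\alpha x}{10}\right)d\nonumber\\
&+\left(\frac{1}{6\alpha\beta}+\frac{U''}{60}+\frac{3g\alpha}{280}\right)d^2-\frac{gx\,d^3}{140}+\frac{g\,d^4}{2520}.
\label{eq:aho}
\end{align}
Using the right side in place of $W$ preserves the variational bound. The choice $d=\alpha\beta U'/2$ reproduces the Wigner-Kirkwood terms $\hbar^2\beta U''/12-\hbar^2\beta^2U'^2/24$.

The high-temperature breakdown reported in Ref.~\onlinecite{belof} does not occur, even for one oscillator. Fix $n$ and let $\hbar\to0$ and $B\to\infty$. Then $W\to U$ pointwise, and convexity of $\ln\rho$ in $\beta$ gives
\begin{equation}
(2\pi\hbar^2)^{n/2}\,w\to\left[2e(E-U)_+/n\right]^{n/2},
\end{equation}
the cumulative form of Ray's classical $NVE$ weight.\cite{ray} The integrals also converge. Indeed, at any fixed $\beta$, $\hbar^nw$ is dominated by $e^{\beta E}\hbar^n\rho$, which converges in $L^1$ because $Q$ never exceeds its classical value.\cite{simon} With $C_n=(n/2e)^{n/2}/\Gamma(\frac n2+1)$, the ratio of $C_n\St$ to the classical phase-space count thus tends to one.

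For $U_{AHO}$ at fixed $\hbar$ and $B$, the scaling $x\to E^{1/4}x$ makes the same argument apply as $E\to\infty$. The conclusion then holds for $\Sigma_{FH}\le\St$ too, since Eq.~(\ref{eq:aho}) with $d=0$ gives $W_{FH}\le U+O(\sqrt E)$ wherever $U\le E$.

These results have limits. The constants in Eq.~(\ref{eq:main}) have not been optimized, and for small systems Eq.~(\ref{eq:posteriori}) is the more useful bound. Individual levels are not resolved, and exchange is not included. For potentials such as Lennard-Jones, whose Hessian is unbounded below, only Eqs.~(\ref{eq:chain})--(\ref{eq:local}) carry over. We do not know whether the threshold $\hbar\omega_b/\pi$ or the rate $\sqrt n$ can be improved, and no numerical test is reported here.

Since the weight in Eq.~(\ref{eq:def}) is positive and contains no momenta, it can be sampled with ordinary symmetric moves in configuration space. For each configuration $x_i$ one finds the minimizing $\beta_i$ by a one-dimensional search and sets $W_i=W(x_i,\beta_i)$, using either the exact potential or $W_{FH}$ throughout. The Metropolis function is
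\begin{equation}
\mathrm{acc}(i\to j)=\min\left\{1,\left(\frac{\beta_i}{\beta_j}\right)^{n/2}e^{\beta_j(E-W_j)-\beta_i(E-W_i)}\right\}.
\label{eq:metropolis}
\end{equation}
Entropy differences follow by integrating the mean of $\beta_i$ over $E$. The exact $W$ requires an inner average over paths pinned at $x_i$, whose distribution is log-concave for $\theta<1$.

The inner average can also be avoided. Assign any function $\beta(x)$ with values in $(0,B]$, and sample $x$ and $b$ together, using moves of $b$ that are reversible for the free bridge. Equation (\ref{eq:metropolis}) then applies with $\beta_i=\beta(x_i)$ and $W_i=\int_0^1dt\,U[x_i+\hbar\sqrt{\beta_i}\,b_i(t)]$. This samples a single positive path integral whose value, $\int dx\,e^{\beta(x)E}\rho[x,\beta(x)]$, is an upper bound on the number of quantum states and has $\St(E)$ as its minimum over $\beta(x)$.

\end{document}
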